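# The threshold for interior points in differences and sums of random Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekking and Kuijvenhoven showed that a lower spectral radius decides whether the difference of two independent random Cantor sets contains an interval. They assumed equal marginals, a joint survival condition, irreducibility and non-criticality. We give a classification that needs none of the first three assumptions, and we settle the critical case outside one degenerate reducible class. We also determine the threshold for interior points in a sum of any number of random Cantor sets, in any dimension and with overlaps allowed. For overlapping percolation this threshold need not be given by the lower spectral radius, which disproves a conjecture of Orgoványi and Simon.

## 1. Introduction

### 1.1 Known results

Fix $M\ge2$ and laws $\mu,\lambda$ on the subsets of $\{0,\dots,M-1\}$, neither concentrated on $\emptyset$. Divide $[0,1]$ into $M$ equal closed intervals, keep a $\mu$-distributed set of them, and repeat independently in each kept interval. Call the limit set $F_1$. Construct $F_2$ independently from $\lambda$, and put $S=F_1-F_2$.

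Let $A\sim\mu$ and $A'\sim\lambda$ be independent, with marginals $p_i=\mathbb P(i\in A)$ and $q_j=\mathbb P(j\in A')$. For $e\in\mathbb Z$ and $0\le l<M$ put
$$
m_e=\sum_{i-j=e}p_iq_j,\qquad \gamma_l=m_l+m_{l-M},\qquad 
\mathcal M_l=\begin{pmatrix}m_{l+1-M}&m_{l-M}\\ m_{l+1}&m_l\end{pmatrix}.
$$
For a word $w=w_1\dots w_n$ write $\mathcal M_w=\mathcal M_{w_1}\cdots\mathcal M_{w_n}$. Let $b_n=\min_{|w|=n}\|\mathcal M_w\|$, where the norm is the largest column sum. The *lower spectral radius* is $\rho=\lim b_n^{1/n}=\inf b_n^{1/n}$.

The best previous results known to me are the following.

- Dekking and Simon [DS] treated independently kept intervals. There is an interval if all $\gamma_l>1$, and none if two consecutive $\gamma_l$ are below $1$.
- Dekking and Kuijvenhoven [DK] proved that there is an interval if $\rho>1$ and none if $\rho<1$. For the first statement they assume $p=q$, *irreducibility* ($m_e>0$ for $|e|<M$), and the *joint survival condition* ($\mu$ charges the set $\{i:p_i>0\}$, and likewise for $\lambda$). For $M=2$ and $p=q$ they left open the critical curve $p_0p_1(1+p_0^2+p_1^2)=1$.
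- Dekking and Don [DD] replaced the joint survival condition by a distributed growth condition. It still requires a realisation of $A-A'$ that meets every residue class mod $M$. They classified "$m$ out of $M$" percolation, including its critical case.
- Rams and Simon [RS] proved that a sum of several independent *homogeneous* fractal percolations contains an interval when the dimensions add up to more than $1$.
- Orgoványi and Simon [OS] studied percolation on self-similar sets with integer digits and overlaps. They gave separate sufficient conditions for the presence and the absence of interior points. They conjectured that the lower spectral radius determines the threshold.

### 1.2 The classification of differences

Call $l\in\{0,\dots,M-1\}$ **lone** if $m_lm_{l-M}=0$. The residue $0$ is always lone, and irreducibility means that no other residue is. Put
$$\beta=\min\{\gamma_l: l\text{ is lone}\}.$$
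Call $(\mu,\lambda)$ **rigid** if, almost surely, $A-A'$ meets every lone residue class mod $M$. Call it **exceptional** if it is rigid, $\rho=1$, and $b_n\to\infty$.

Exceptional pairs are very degenerate. By Lemma 5(d), they are reducible, and some nonzero lone residue is almost surely represented by exactly one element of $A\times A'$.

**Theorem A.** *Let $(\mu,\lambda)$ be any pair that is not exceptional. Then $S=F_1-F_2$ contains an interval with positive probability if and only if one of the following holds:*

- *(I) $\rho>1$ and $\beta>1$;*
- *(II) $\rho>1$ and the pair is rigid;*
- *(III) $S+\mathbb Z=\mathbb R$ almost surely.*

*In each of these cases $S$ contains an interval almost surely on $\{S\neq\emptyset\}$.*

Condition (III) is a deterministic covering property: it depends only on which sets $\mu$ and $\lambda$ charge. It holds, for example, for two middle-third Cantor sets.

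**Corollary 1.** *Below, "there is an interval" means with positive probability, and then almost surely on $\{S\ne\emptyset\}$.*

1. *If $\mu(\emptyset)+\lambda(\emptyset)>0$, there is an interval if and only if $\min(\rho,\beta)>1$.*
2. *For every irreducible pair, there is an interval if $\rho>1$ and none if $\rho<1$. If $\rho=1$, there is one if and only if (III) holds.*
3. *If $M=2$, $p=q$ and $p_0p_1(1+p_0^2+p_1^2)=1$, there is almost surely no interval.*
4. *If $p$ is constant and $(\sum p_i)(\sum q_j)>M$, there is an interval, whatever the joint laws.*

The inequality in part 4 is Palis's condition that the two dimensions add up to more than $1$.

### 1.3 General sums

Fix $d,r\ge1$. For $1\le i\le d$ take a finite alphabet $\mathcal A_i$, a digit map $f_i:\mathcal A_i\to\mathbb Z^r$ that need not be injective, and a law $\mu_i$ on the subsets of $\mathcal A_i$.

Give each finite word over $\mathcal A_i$ a $\mu_i$-distributed set of children, all choices being independent. A word is *living* if it descends from the empty word. Let $p_i(\sigma)$ be the probability that $\sigma$ is living. This is the product of the marginals of its letters, and we discard letters of marginal $0$. Put
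$$
F_i=\Big\{\sum_{n\ge1}M^{-n}f_i(\sigma_n):\ \sigma_1\dots\sigma_n\text{ is living for all }n\Big\},\qquad S=F_1+\dots+F_d .
$$
This includes all integer linear combinations of the sets in §1.1. For $d=1$ it includes the model of [OS]. Call the model **mortal** if $\mu_i(\emptyset)>0$ for all $i$.

An *$n$-cell* is a tuple $Q=(\sigma^1,\dots,\sigma^d)$ of words of length $n$, one over each alphabet. It is living if all its words are. Its *position* is
$$s(Q)=\sum_{i=1}^d\sum_{j=1}^nM^{n-j}f_i(\sigma^i_j).$$
An *$n$-box* is a tuple $R=(\sigma^1,\dots,\sigma^d)$ of words of length at most $n$, at least one of which has length $n$. We identify $R$ with the set of $n$-cells extending it, and put $p(R)=\prod_ip_i(\sigma^i)$. Every cell is a box.

For $k\in\mathbb Z^r$, let $\tau_n(k)$ be the value of the linear program
$$
\tau_n(k)=\max\Big\{\sum_Q\theta(Q):\ \theta\ge0\text{ is supported on }\{s(Q)=k\},\ \ \theta(R)\le p(R)\text{ for all $n$-boxes }R\Big\}.
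$$
For $d=1$, and for the differences above, this is simply the expected number of living cells at position $k$.

Let $H$ be the least integer with $|s(Q)|_\infty\le(H-1)(M-1)$ for all $1$-cells $Q$. Put $V=\{-H,\dots,H\}^r$ and $D=\{0,\dots,M-1\}^r$. For $w\in D^n$ let $[w]=\sum_jM^{n-j}w_j$, and define the matrix
$$B_w(u,v)=\tau_n(M^nu+[w]-v),\qquad u,v\in V.$$

For a nonempty family $\mathcal U$ of nonempty subsets of $V$, let $g_n(\mathcal U)$ be the largest $g$ with the following property:

> for all $U\in\mathcal U$ and $w\in D^n$ there is $U'\in\mathcal U$ with $\mathbf 1_UB_w\ge g\,\mathbf 1_{U'}$.

Here $\mathbf 1_U$ is an indicator row vector, and inequalities are entrywise. Finally put
$$g_n=\max_{\mathcal U}g_n(\mathcal U),\qquad \Gamma=\limsup_{n\to\infty}g_n^{1/n}.$$
The number $\Gamma$ depends on the laws only through their marginals.

**Theorem B.**

*(a) If $\Gamma>1$, then $\mathbb P(S\ne\emptyset)>0$, and $S$ has interior points almost surely on $\{S\neq\emptyset\}$.*

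*(b) If $\Gamma<1$, or if $\Gamma=1$ and the model is mortal, then $\mathbb P(x\in S)=0$ for all $x$ in a dense $G_\delta$ subset of $\mathbb R^r$. In particular, $S$ almost surely has empty interior.*

*(c) $\Gamma>1$ if and only if $g_n>|V|$ for some $n\geq 1$.*

Thus in a mortal model the presence of interior points always has a finite certificate. Also, if each point of some ball belongs to $S$ with positive probability, then with positive probability $S$ contains a whole ball.

In the model of [OS], letters are kept independently with probability $p<1$. There $\Gamma=p\Gamma_1$, where $\Gamma_1$ is the value at $p=1$, so interior points occur exactly when $p\Gamma_1>1$. Section 6 shows that this threshold can differ from the conjectured one. It also shows that expected counts cannot replace $\tau_n$ when $d=3$.

Two cases are not decided here: exceptional pairs in Theorem A, and general non-mortal models with $\Gamma=1$ in Theorem B.

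**Sources of ideas.** Proving that all columns are covered by large deviations for unaligned cells follows [DS, DK]. Growth conditions on a family of vectors appear as a sufficient condition in [OS]. Lemma 2 adapts the weighted second moment method for tree percolation [L]. The function $\phi$ in §5.2 is modelled on extremal antinorms [GP].

## 2. The linear program

Let $\mathcal F_n$ be generated by the sets of children of all words of length less than $n$. For each $n$,
$$S=\bigcup_{Q\text{ a living }n\text{-cell}}M^{-n}\big(s(Q)+S_Q\big),\tag{1}$$
where each $S_Q$ has the law of $S$, and the family $(S_Q)$ is independent of $\mathcal F_n$.

The set $S$ is compact and lies in $[1-H,H-1]^r$. For $v\in\mathbb Z^r$, the choice of $H$ gives
$$y\in[0,1]^r,\ \ y+v\in S\ \Longrightarrow\ v\in V,\tag{2}$$
$$x\in D,\ \ Q\text{ a $1$-cell},\ \ Mv+x-s(Q)\in V\ \Longrightarrow\ v\in V.\tag{3}$$

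Two $n$-cells are *aligned* if they agree in some coordinate. A *matching* is a family of pairwise unaligned cells. The processes below the cells of a matching are independent.

Let $\nu(\mathcal W)$ be the largest size of a matching in a family $\mathcal W$. It is subadditive under unions. Let $\mathcal Z_n(k)$ be the family of living $n$-cells at position $k$. Let $\kappa>0$ be the minimum of $p(Q)$ over $1$-cells.

**Lemma 2.** $\displaystyle \frac{\kappa}{4(n+1)^d}\,\tau_n(k)\le\mathbb E\,\nu(\mathcal Z_n(k))\le\tau_n(k).$

*Proof.* Choose a maximum matching in $\mathcal Z_n(k)$ by a fixed rule, and let $\theta(Q)$ be the probability that it contains $Q$. A box $R$ contains at most one cell of the matching, and contains none unless all words of $R$ are living. So $\theta(R)\le p(R)$, which proves the upper bound.

For the lower bound, take an optimal $\theta$ and put $\delta=\kappa/(2(n+1)^d)$. Mark each cell $Q$ with probability $\delta\theta(Q)/p(Q)\le1$, independently of everything else. The expected number of marked living cells is $\delta\tau_n(k)$.

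If $Q\ne Q'$ are aligned, their coordinatewise longest common prefixes form a box $R$. In each coordinate, the two lines of descent are independent after the step at which they separate. Hence
$$\mathbb P(Q,Q'\text{ are living})\le \frac{p(Q)p(Q')}{\kappa\,p(R)}.$$
A cell lies in at most $(n+1)^d$ boxes. So the expected number of ordered aligned pairs of distinct marked living cells is at most
$$\frac{\delta^2}{\kappa}\sum_Q\theta(Q)\sum_{R\ni Q}\frac{\theta(R)}{p(R)}\le\frac\delta2\,\tau_n(k).$$
Deleting every cell that occurs in such a pair leaves a matching of expected size at least $\delta\tau_n(k)/2$. ∎

**Lemma 3.** $B_{ww'}\ge|V|^{-1}B_wB_{w'}$.

*Proof.* Let $|w|=n$ and $|w'|=n'$, and fix $u,v'\in V$. Let $\theta_v$ and $\theta'_v$ be optimal for $B_w(u,v)$ and $B_{w'}(v,v')$. On concatenated cells put
$$\theta(QQ')=|V|^{-1}\sum_{v\in V}\theta_v(Q)\theta'_v(Q').$$
This weight is supported at position $M^{n+n'}u+[ww']-v'$ and has the required total mass. Cutting the words of an $(n+n')$-box $R$ after $n$ letters gives an $n$-box $R'$ and an $n'$-box $R''$ with $R=R'\times R''$. Thus $\theta(R)\le p(R')p(R'')=p(R)$. ∎

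By Lemma 3, the sequence $g_n(\mathcal U)/|V|$ is supermultiplicative for each $\mathcal U$. Hence $\Gamma=\sup_{n\ge1}(g_n/|V|)^{1/n}$, which proves Theorem B(c).

## 3. Proof of Theorem B(a)

The joint survival and distributed growth conditions serve to start the growth from a single copy of the construction. We start instead from many independent copies.

For $U\subset V$ and $K\ge1$, the *$(U,K)$-system* consists of independent copies of the whole construction, with $K$ copies labelled $u$ for each $u\in U$. Cells in different copies count as unaligned, and $\mathcal F_n$ refers to all copies together.

For $w\in D^n$, an $n$-cell $Q$ in a copy labelled $u$ has *$w$-type* $M^nu+[w]-s(Q)$. If $Q$ has $w$-type $v$, then a descendant $QQ'$ has $ww'$-type $M^{|w'|}v+[w']-s(Q')$.

**Lemma 4.** *Suppose that $\sum_{\alpha\in\mathcal A_i}p_i(\alpha)>1$ for every $i$. Suppose also that in some system the following has positive probability: for infinitely many $n$, every $w\in D^n$ admits a living cell with $w$-type in $V$. Then the conclusion of Theorem B(a) holds.*

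*Proof.* Work on this event and let $y\in[0,1]^r$. Some copy, with label $u$ say, has living $n$-cells $Q_n$ for infinitely many $n$, with $M^{-n}s(Q_n)\to y+u$. Along a subsequence their words converge to infinite words all of whose prefixes are living. So $y+u$ belongs to the set $S$ of that copy.

Thus finitely many translated copies of $S$ cover $[0,1]^r$. They are closed, so one of them has interior points. Therefore $\pi:=\mathbb P(\operatorname{int}S\neq\emptyset)>0$.

Now consider a single copy, and let $Y_n$ be the minimum over $i$ of the number of living words of length $n$ over $\mathcal A_i$. These $d$ Galton–Watson processes are supercritical, so $Y_n\to\infty$ almost surely on $\{S\ne\emptyset\}$. There is a matching of $Y_n$ living cells. By (1), $\mathbb P(\operatorname{int}S=\emptyset\mid\mathcal F_n)\le(1-\pi)^{Y_n}$, and the claim follows. ∎

Assume $\Gamma>1$. The boxes in which only the $i$th word is nonempty give $\tau_n(k)\le(\sum_\alpha p_i(\alpha))^n$. So the first hypothesis of Lemma 4 holds.

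Choose $n\ge1$ and $\mathcal U$ with
$$\frac{\kappa}{4(n+1)^d}\,g_n(\mathcal U)\ge4d|V|.$$
Consider the $(U,K)$-system for some $U\in\mathcal U$. Call $w\in D^{jn}$ *rich* if there are $U_w\in\mathcal U$ and a matching of living cells that contains $2^jK$ cells of each $w$-type in $U_w$. The empty word is rich.

Condition on $\mathcal F_{jn}$ and suppose that $w\in D^{jn}$ is rich. Put $L=2^jK$. Given $w'\in D^n$, choose $U'\in\mathcal U$ with $\mathbf 1_{U_w}B_{w'}\ge g_n(\mathcal U)\mathbf 1_{U'}$.

Fix $v\in U'$. Below each cell of the matching for $w$, take a maximum matching of living descendants of $ww'$-type $v$. Their union $\mathcal N_v$ is a matching. Divide the parents into $L$ groups, each with one cell of every type in $U_w$. This writes $|\mathcal N_v|$ as a sum of $L$ independent, uniformly bounded variables. By Lemma 2, each has mean at least $4d|V|$. Hoeffding's inequality gives
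$$|\mathcal N_v|\ge2d|V|L\quad\text{for all }v\in U',$$
except with probability at most $|V|e^{-cL}$. Here $c>0$ does not depend on $j$, $K$ or the words.

On this event, select $2L$ cells from each $\mathcal N_v$ in turn, avoiding cells aligned with earlier selections. A selected cell excludes at most $d$ members of any matching. So at most $2dL(|V|-1)$ members of $\mathcal N_v$ are excluded, and the selection is possible. Hence $ww'$ is rich.

The probability that some word of length divisible by $n$ is not rich is therefore at most
$$\sum_{j\ge0}M^{rn(j+1)}|V|e^{-c2^jK}.$$
This is less than $1$ for large $K$, and Lemma 4 applies. ∎

## 4. Proof of Theorem B(b)

Since $S$ is closed, $h(x)=\mathbb P(x\in S)$ is upper semicontinuous. By Baire's theorem, either $\{h=0\}$ is a dense $G_\delta$ set, or $h$ is bounded away from $0$ on some cube $M^{-n}(k+[0,1]^r)$. In the first case $S$ almost surely misses a countable dense set, so it has empty interior.

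Assume the second case. We show that $\Gamma\ge1$, and that $\Gamma>1$ if the model is mortal.

### Step 1. Good sets

Call $U\subset V$ *good* if
$$\inf_{y\in[0,1]^r}\mathbb P\big(S\cap(y+U)\ne\emptyset\big)>0 .$$
Let $c_n$ be the number of $n$-cells. By (1) and (2),
$$h(M^{-n}(k+y))\le c_n\,\mathbb P\big(S\cap(y+V)\neq\emptyset\big).$$
So $V$ is good, while $\emptyset$ is not. Let $\mathcal U$ be the family of good sets, and let $2\eta>0$ be the least of their infima.

For a given good $U$ and $w\in D^n$, put
$$\mathcal Y_w(v)=\bigcup_{u\in U}\mathcal Z_n(M^nu+[w]-v).$$
By Lemma 2,
$$\mathbb P(\mathcal Y_w(v)\ne\emptyset)\le\mathbb E\,\nu(\mathcal Y_w(v))\le(\mathbf 1_UB_w)_v.\tag{4}$$

Types that are unlikely to be present can be discarded. Precisely, for $T\subset V$,
$$\mathbb P\Big(\bigcup_{v\in T}\mathcal Y_w(v)\neq\emptyset\Big)\le\eta\quad\Longrightarrow\quad V\setminus T\text{ is good}.\tag{5}$$
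To see this, let $y\in[0,1]^r$ and use the goodness of $U$ at the point $M^{-n}([w]+y)$. By (1) and (2),
$$2\eta\le\eta+c_n\,\mathbb P\big(S\cap(y+(V\setminus T))\ne\emptyset\big),$$
uniformly in $y$.

Apply (4) and (5) to $T=\{v:(\mathbf 1_UB_w)_v<\eta/|V|\}$. This gives
$$g_n(\mathcal U)\ge\eta/|V|\qquad(n\ge0).\tag{6}$$
In particular $\Gamma\ge1$.

### Step 2. Growth within a bounded time

Now suppose that $\varepsilon=\min_i\mu_i(\emptyset)>0$.

**Claim.** *There is $N$ such that for every good $U$ and every $w\in D^N$ there are a nonempty prefix $w'$ of $w$ and a good $U'$ with $\mathbf 1_UB_{w'}\ge2|V|\,\mathbf 1_{U'}$.*

Put
$$C_j=2|V|^2\kappa^{-j},\qquad\delta_j=\tfrac\eta2\,\varepsilon^{2dC_j/\eta}.$$
Choose integers $1=j_0<j_1<\dots<j_{2|V|}$ with $j_{i+1}>2/\delta_{j_i}$, and let $N$ be their product.

Fix $U$ and $w$. Write $w|t$ for the prefix of length $t$, and put
$$T_t=\{v:(\mathbf 1_UB_{w|t})_v<2|V|\}.$$
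It suffices to find $n\ge1$ such that $T_n$ satisfies the hypothesis of (5) for the word $w|n$.

Form a directed graph on $\{0,\dots,N\}\times V$. It has an edge $(t,v)\to(t+1,v')$ whenever $v'=Mv+w_{t+1}-s(Q)$ for some $1$-cell $Q$. Let $\operatorname{dist}(t,v)$ be the least $j\ge0$ such that a path leads from $(t,v)$ to $\{t+j\}\times T_{t+j}$. If there is no such path, put $\operatorname{dist}(t,v)=\infty$.

Such a path of length $j$ is realised by a $j$-cell. Append this cell to every member of a maximum matching in $\mathcal Y_{w|t}(v)$. Each extension is living with conditional probability at least $\kappa^j$. The living extensions form a matching in $\mathcal Y_{w|(t+j)}(v')$, where $v'\in T_{t+j}$ is the end of the path. So (4) gives
$$\operatorname{dist}(t,v)\le j\quad\Longrightarrow\quad\mathbb E\,\nu(\mathcal Y_{w|t}(v))\le2|V|\kappa^{-j}.\tag{7}$$

For $0\le i<2|V|$, call a time $t<N$ *$i$-bad* if $j_i<\operatorname{dist}(t,v)\le j_{i+1}$ for some $v$. Each time is $i$-bad for at most $|V|$ values of $i$. So for some $i$, at most half of the times are $i$-bad. Put $L=j_{i+1}$. Since $L$ divides $N$, some block $\{n-L,\dots,n-1\}$ with $L\le n\le N$ contains at least $L/2$ times that are not $i$-bad.

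For $n-L\le t\le n$, let $\mathcal W_t$ be the union of the families $\mathcal Y_{w|t}(v)$ over those $v$ for which a path leads from $(t,v)$ to $\{n\}\times T_n$. By (3), the parent of a cell in $\mathcal W_{t+1}$ lies in $\mathcal W_t$. So the events $\{\mathcal W_t\ne\emptyset\}$ decrease. Let $e_t$ be their probabilities. We must show that $e_n\le\eta$.

Suppose that $e_n>\eta$, and let $t$ be a time in the block that is not $i$-bad. Every $v$ used in $\mathcal W_t$ has $\operatorname{dist}(t,v)\le L$, and hence $\operatorname{dist}(t,v)\le j_i$. By (7), $\mathbb E\,\nu(\mathcal W_t)\le C_{j_i}$. Markov's inequality gives
$$\mathbb P\big(1\le\nu(\mathcal W_t)\le2C_{j_i}/\eta\big)\ge\eta/2.$$
On this event, a maximum matching in $\mathcal W_t$ uses at most $2dC_{j_i}/\eta$ words, and every cell of $\mathcal W_t$ contains one of them. If all these words are childless, then $\mathcal W_{t+1}=\emptyset$. Therefore $e_t-e_{t+1}\ge\delta_{j_i}$.

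Summing over these times gives $1\ge L\delta_{j_i}/2>1$. This contradiction proves the claim.

### Step 3. Iteration

Let $U$ be good and let $w$ have any length $n$. Use the claim to split off successive prefixes, updating the good set each time, until fewer than $N$ letters remain. This takes at least $\lfloor n/N\rfloor$ steps. Apply (6) to the remainder. By Lemma 3, some good $U'$ satisfies
$$\mathbf 1_UB_w\ge2^{\lfloor n/N\rfloor}\frac{\eta}{|V|}\,\mathbf 1_{U'}.$$
Hence $\Gamma\ge2^{1/N}>1$. ∎

## 5. Proof of Theorem A

Take $d=2$, $r=1$, $f_1(i)=i$ and $f_2(j)=-j$. Write $N_n(k)=|\mathcal Z_n(k)|$ and $m^{(n)}_k=\mathbb EN_n(k)$. Distinct cells at the same position are unaligned, so a box contains at most one of them. Hence $\tau_n(k)=m^{(n)}_k$.

Let $\xi_e=\#\{(i,j)\in A\times A':i-j=e\}$, so that $\mathbb E\xi_e=m_e$. Conditionally on $\mathcal F_n$, for $0\le l\le M$,
$$N_{n+1}(Mk+l)=X+X'.\tag{8}$$
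Here $X$ is a sum of $N_n(k)$ independent copies of $\xi_l$, and $X'$ is a sum of $N_n(k+1)$ independent copies of $\xi_{l-M}$. The two sums may depend on each other.

### 5.1 Expectations

Put $\gamma^{(n)}_k=\sum_{j\equiv k\ (\mathrm{mod}\ M^n)}m^{(n)}_j$. Then $\gamma_k^{(0)}=1$, and (8) gives the identities of [DS, DK]:
$$\gamma^{(n+1)}_{Mk+l}=m_l\gamma^{(n)}_k+m_{l-M}\gamma^{(n)}_{k+1},\qquad(1,1)\mathcal M_w=\big(\gamma^{(n)}_{[w]+1},\gamma^{(n)}_{[w]}\big)\quad(|w|=n).\tag{9}$$
In particular $b_n=\min_k\max(\gamma^{(n)}_k,\gamma^{(n)}_{k+1})$. Let $a_n=\min_k\gamma_k^{(n)}$, and let $m_*$ be the least positive $m_e$.

**Lemma 5.**

*(a) $a_n\le\min(\rho,\beta)^n$.*

*(b) $a_{n+1}\ge\min(\beta a_n,\,m_*b_n)$.*

*(c) $b_n=O(\gamma_0^n)$. In particular $\rho\le\gamma_0$.*

*(d) An exceptional pair has a lone $l\ne0$ with $\gamma_l=1$.*

*Proof.* By (9), the minimum of $\gamma^{(n+1)}_{Mk+l}$ over $k$ equals $\gamma_la_n$ if $l$ is lone, and is at least $m_*b_n$ otherwise. This gives (b) and $a_n\le\beta^n$.

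Also $(1,1)\mathcal M_w\ge a_n(1,1)$ for $|w|=n$. So $a_n^j\le b_{nj}$ for all $j$, and $a_n\le\rho^n$. This proves (a).

For (c), note that
$$m_{M-1}m_{1-M}=(p_0q_0)(p_{M-1}q_{M-1})\le\gamma_0^2/4.$$
So one of the triangular matrices $\mathcal M_0$, $\mathcal M_{M-1}$ has one diagonal entry equal to $\gamma_0$ and the other at most $\gamma_0/2$. Its powers have norm $O(\gamma_0^n)$.

For (d), rigidity gives $\beta\ge1$, and (c) gives $\gamma_0>1$. By (a) and (b), $0<a_n\le1$ for all $n$. Since $b_n\to\infty$, (b) gives $a_{n+1}\ge\beta a_n$ for large $n$. Hence $\beta=1$, and this minimum is attained at some $l\neq0$. ∎

### 5.2 Sufficiency

**Case (I).** Let $t=\min(\rho,\beta)>1$. Since $b_n\ge\rho^n$, Lemma 5(b) gives $a_n\ge\min(1,m_*/t)\,t^n$ by induction.

For $U=\{-1,0\}$, the entries of $\mathbf 1_UB_w$ at $-1$ and $0$ are $\gamma^{(n)}_{[w]+1}$ and $\gamma^{(n)}_{[w]}$. So $g_n\ge a_n$, and Theorem B(a) applies.

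**Case (III).** Countably many translates of the closed set $S$ cover $\mathbb R$, so $S$ contains an interval by Baire's theorem.

**Case (II).** Here one of the two types may fail to grow, so we use negative moments. For a row vector $z\in[0,\infty)^2$, let $|z|$ be its larger coordinate and put
$$\phi(z)=\inf_w\rho^{-|w|}\,|z\mathcal M_w|,$$
where the empty word is included. The function $\phi$ is monotone and homogeneous. Using $b_n\ge\rho^n$, we get
$$\min z\le\phi(z)\le|z|,\qquad\phi(z\mathcal M_l)\ge\rho\,\phi(z).$$

In the $(\{-1,0\},K)$-system, let $Z_w$ be the vector counting living cells of $w$-types $-1$ and $0$. Thus $Z_\emptyset=(K,K)$. Condition on $\mathcal F_{|w|}$ and write $z=Z_w$. Then $Z_{wl}$ has mean $z\mathcal M_l$. Its coordinates have the form (8), and correspond to the residues $l+1$ and $l$ mod $M$.

- If the residue is lone, one sum in (8) vanishes. By rigidity, every term of the other lies in $[1,M]$. So the coordinate is almost surely at least $\min z$, and at least $1/M$ times its mean.
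- If the residue is not lone, one of the sums has $|z|$ terms of mean at least $m_*$. By Hoeffding's inequality, the coordinate is at least $m_*|z|/2$ except with probability $e^{-c|z|}$, where $c>0$ is a constant. Its mean is at most $2M|z|$.

Put $\alpha=\min(1,m_*)/(4M)$. Fix $t\in(1,\rho)$, and then $\zeta>0$ with $t^{-\zeta}\le1/(4M)$. Apply the weak law of large numbers to each of the four sums. It gives $L\ge1$ such that, whenever $\min z\ge L$, the inequality
$$Z_{wl}\ge(t/\rho)\,z\mathcal M_l\tag{10}$$
fails with conditional probability at most $(\alpha\rho)^\zeta/(4M)$.

Call the step $w\to wl$ *safe* if $\min Z_{wl}\ge L$ and $Z_{wl}\ge\alpha Z_w\mathcal M_l$. If $\min z\ge L$, the two observations above show that the step is unsafe with conditional probability at most
$$C|z|^{-\zeta}\le C\phi(z)^{-\zeta}.$$
Here $C$ is chosen large enough to cover also the range $|z|<2L/m_*$. It does not depend on $K$.

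Let $K\ge L$, and let $G_w$ be the event that all steps leading to $w$ are safe. A safe step multiplies $\phi$ by at least $\alpha\rho$. If (10) holds, the factor is at least $t$. Hence
$$\mathbb E\big[\phi(Z_{wl})^{-\zeta};G_{wl}\big]\le\frac1{2M}\,\mathbb E\big[\phi(Z_w)^{-\zeta};G_w\big].$$
By induction, $\mathbb E[\phi(Z_w)^{-\zeta};G_w]\le K^{-\zeta}(2M)^{-|w|}$.

Summing over the possible first unsafe steps along each branch, the probability that some step is unsafe is at most
$$\sum_{n\ge0}M^{n+1}CK^{-\zeta}(2M)^{-n}=2MCK^{-\zeta}.$$
This is less than $1$ for large $K$. Moreover, both $\sum p_i$ and $\sum q_j$ are at least $\gamma_0\ge\rho>1$. So Lemma 4 applies.

### 5.3 Necessity

Assume that (I), (II) and (III) all fail and that the pair is not exceptional. Put $I_{n,k}=M^{-n}[k,k+1]$. We use the following consequence of Lévy's zero–one law.

> (L) Let $E$ be an event of the construction and $0<\varepsilon\le1$. Suppose that $\mathbb P(E^c\mid\mathcal F_n)\ge\varepsilon^{Y_n}$ for all large $n$, and that $\liminf Y_n<\infty$ almost surely on $E$. Then $\mathbb P(E)=0$.

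The set $S+\mathbb Z$ is closed. Since (III) fails, there is a rational $y\in(0,1)$ such that $S$ misses both $y$ and $y-1$ with positive probability. By compactness, this outcome is forced by some pair of trees of finite depth, one for $F_1$ and one for $F_2$. Let $\varepsilon>0$ be the product of their probabilities.

Only cells at positions $k$ and $k+1$ can contribute the point $M^{-n}(k+y)$ in (1). Prescribe the first tree below the first word of each such living cell, and the second tree below its second word. These prescriptions are consistent even when cells are aligned. Hence
$$\mathbb P(I_{n,k}\not\subset S\mid\mathcal F_n)\ge\varepsilon^{N_n(k)+N_n(k+1)}.\tag{11}$$

Suppose that $N_n(k)=0$. Since $\xi_{-M}=0$ and $\xi_{1-M}\le1$, (8) gives, for all $j\ge0$,
$$N_{n+j}(M^jk)=0,\qquad N_{n+j}(M^jk+1)\le N_n(k+1).$$
Apply (11) to the intervals $I_{n+j,M^jk}\subset I_{n,k}$ and use (L). We find that almost surely
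$$N_n(k)=0\quad\Longrightarrow\quad I_{n,k}\not\subset S.\tag{12}$$

Now fix $J=I_{n_0,k_0}$. It suffices to prove that $\mathbb P(J\subset S)=0$. We have
$$\mathbb EN_{n_0+n}(k)=\sum_jm_j^{(n_0)}m^{(n)}_{k-M^nj}\le C\gamma_k^{(n)},\qquad C=\max_jm_j^{(n_0)}.\tag{13}$$
The indices $k$ with $I_{n_0+n,k}\subset J$ run through all residues mod $M^n$.

*Suppose that the pair is rigid.* Since (II) fails, $\rho\le1$. Since the pair is not exceptional, $\liminf b_n<\infty$. Choose $k_n$ with
$$I_{n_0+n,k_n}\subset J,\qquad\max\big(\gamma^{(n)}_{k_n},\gamma^{(n)}_{k_n+1}\big)=b_n.$$
By (13) and Fatou's lemma, $N_{n_0+n}(k_n)+N_{n_0+n}(k_n+1)$ almost surely has a finite lower limit. Then (11) and (L) give $\mathbb P(J\subset S)=0$.

*Suppose that the pair is not rigid.* Since (I) fails, Lemma 5(a) gives $a_n\le1$. There is a lone $l$ with $\varepsilon'=\mathbb P(\xi_l=\xi_{l-M}=0)>0$. One of these two variables vanishes almost surely. So by (8) and (12), there is a fixed $\iota\in\{0,1\}$ such that, for all $n$ and $k$,
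$$\mathbb P(I_{n,k}\not\subset S\mid\mathcal F_n)\ge\mathbb P\big(N_{n+1}(Mk+l)=0\mid\mathcal F_n\big)=(\varepsilon')^{N_n(k+\iota)}.$$
Choose $k_n$ with $I_{n_0+n,k_n}\subset J$ and $\gamma^{(n)}_{k_n+\iota}=a_n$. Again (13), Fatou's lemma and (L) give $\mathbb P(J\subset S)=0$. This proves Theorem A. ∎

### 5.4 Proof of Corollary 1

1. The sets $A-A'$ and $S$ are empty with positive probability. So the pair is not rigid, and (III) fails.

2. Here $\beta=\gamma_0\ge\rho$ by Lemma 5(c), and the pair is not exceptional by Lemma 5(d). So there is an interval exactly when $\rho>1$ or (III) holds. Under (III), for every $k$ there is almost surely a living $n$-cell at a position congruent to $k$ or $k+1$ mod $M^n$. Then $b_n\ge1/2$, so $\rho\ge1$.

3. The pair is irreducible. By [DK, §7], when $M=2$, $p=q$ and $p_0+p_1>1$, the number $\rho$ is the positive root of $x^2=m_1x+m_0m_1$. On the given curve we have $p_0+p_1>1$ and $m_1(1+m_0)=1$, so $\rho=1$. Since $p\neq(1,1)$, both laws charge a set with at most one element. With positive probability, then, each of $F_1,F_2$ lies in an interval of length $1/4$. So (III) fails.

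4. All $\gamma_l$ equal $(\sum p_i)(\sum q_j)/M$. By (9), this common value equals both $\rho$ and $\beta$, so (I) holds. ∎

## 6. Two counterexamples

### 6.1 The conjecture of Orgoványi and Simon

Take $d=r=1$ and $M=3$. Use six letters with digits $0,1,1,2,2,4$, each kept independently with probability $p$. This is a diagonal projection of percolation on a $3\times3$ carpet, and up to scaling it belongs to the class of [OS]. Its expectation matrices in the sense of [OS] are $pC_0,pC_1,pC_2$, where
$$C_0=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad C_1=\begin{pmatrix}2&1\\1&0\end{pmatrix},\qquad C_2=\begin{pmatrix}2&2\\0&1\end{pmatrix}.$$
No row or column vanishes, and $C_1^2$ is strictly positive. So the family is "good" as defined there.

**Proposition 6.** *For $2^{-1/4}<p<1$, the lower spectral radius of $\{pC_0,pC_1,pC_2\}$ exceeds $1$, but $S$ almost surely has empty interior.*

*Proof.* The matrices $C_0,C_1,C_2$ send a positive row vector $(x,y)$ to $(x,2y)$, $(2x+y,x)$ and $(2x,2x+y)$. None of them decreases the product of the coordinates, and each of $C_0$, $C_2$, $C_1^2$ at least doubles it. So the product at least doubles in any two steps. The lower spectral radius of $\{C_0,C_1,C_2\}$ is therefore at least $2^{1/4}$.

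Let $N_n(k)$ count the living words of length $n$ at position $k$. Each contributes a subset of $3^{-n}[k,k+2]$ to $S$. Call $(n,k)$ *half-empty* if $N_n(k)=0$, and *empty* if also $N_n(k-1)=0$. In the empty case, $S$ misses the open interval $3^{-n}(k,k+1)$.

Start from any $(n,k)$. There is no digit $3$, so position $3k$ can only be reached from position $k$, by the single letter with digit $0$. Thus $\mathbb EN_{n+j}(3^jk)=p^j\,\mathbb EN_n(k)\to0$. Repeatedly passing to the left third of the interval therefore almost surely reaches a half-empty pair.

If $(n,k)$ is half-empty, so is $(n+1,3k+2)$. Moreover, position $3k+1$ is then reached only from $k-1$, by the single letter with digit $4$. So $N_{n+1}(3k+1)$ is a $p$-thinning of $N_n(k-1)$. Repeatedly passing to the right third almost surely reaches an empty pair.

Hence every triadic interval almost surely contains a gap of $S$. ∎

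### 6.2 Expected counts fail for three summands

Let $M=1000$, and call the digits $0,\dots,99$ *small*. In each of $F_1,F_2,F_3$, keep every small digit with probability $1/2$. Keep every other digit with probability $1/2000$ in $F_1$, and never in $F_2$ or $F_3$. All choices are independent.

Each residue class of positions mod $M$ contains on average at least $50^2/2000=5/4$ living $1$-cells. By induction, each class mod $M^n$ contains on average at least $(5/4)^n$ living $n$-cells. So if $\tau_n$ were replaced by expected counts, the family $\mathcal U=\{\{0,1,2\}\}$ would give $\Gamma\ge5/4$.

Nevertheless, $F_1+F_2+F_3$ almost surely has empty interior. Let $x$ be a number whose base-$M$ digits are eventually all $500$, and suppose that $x=x_1+x_2+x_3$ with $x_i\in F_i$. If the $(n+1)$st digit of $x_1$ is small, then the fractional part of $M^nx$ lies in $[0,0.3]$. This is false for large $n$. So $x_1$ eventually uses only digits that are not small.

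Below any word, these digits generate a Galton–Watson process of mean $900/2000<1$. Almost surely all these countably many processes die out. Thus $\mathbb P(x\in F_1+F_2+F_3)=0$ for a countable dense set of $x$.

## References

[DD] M. Dekking and H. Don, *Correlated fractal percolation and the Palis conjecture*, J. Stat. Phys. 139 (2010), 307–325; arXiv:0910.5865.

[DK] F. M. Dekking and B. Kuijvenhoven, *Differences of random Cantor sets and lower spectral radii*, J. Eur. Math. Soc. 13 (2011), 733–760; arXiv:0811.0525.

[DS] M. Dekking and K. Simon, *On the size of the algebraic difference of two random Cantor sets*, Random Structures Algorithms 32 (2008), 205–222.

[GP] N. Guglielmi and V. Protasov, *Exact computation of joint spectral characteristics of linear operators*, Found. Comput. Math. 13 (2013), 37–97.

[L] R. Lyons, *Random walks and percolation on trees*, Ann. Probab. 18 (1990), 931–958.

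[OS] V. Orgoványi and K. Simon, *Interior points and Lebesgue measure of overlapping Mandelbrot percolation sets*, arXiv:2407.06750.

[RS] M. Rams and K. Simon, *The dimension of projections of fractal percolations*, J. Stat. Phys. 154 (2014), 633–655.
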